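\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Spin squeezing: \\
from one-axis twisting to the Heisenberg limit with $\log\log N$ pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Squeezed spin states improve the precision of atom interferometers, and
one-axis twisting (OAT) is a common way to make them. By itself, OAT reduces
the noise of $N$ atoms as $N^{-2/3}$. Liu \textit{et al.}
[Phys. Rev. Lett. \textbf{107}, 013601 (2011)] obtained the Heisenberg scaling
$1/N$ from a train of Rabi pulses, whose number must far exceed $\ln N$ by their
estimate. We prove that $\log_3\ln N+O(1)$ pulses, given in closed form, are
enough, at the price of a longer twisting time. For even $N$, a bounded number
of further pulses brings the squeezing parameter to $(2+\epsilon)/N$, where
$2/(N+2)$ is the absolute limit. We also prove that the best squeezing from a
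fixed number $K$ of twists and pulses about the mean spin is of order
$N^{-1+3^{-K}}$, provided the contrast stays bounded away from zero. No fixed
number of such pulses gives Heisenberg scaling.
\end{abstract}

\maketitle

In a squeezed spin state, correlations among $N$ atoms lower the noise of one
collective spin component, and with it the phase uncertainty of a Ramsey
measurement \cite{ku,wineland}. Kitagawa and Ueda gave two mechanisms
\cite{ku}. One-axis twisting (OAT) yields a noise reduction
$\propto N^{-2/3}$, and two-axis twisting (TAT) yields the Heisenberg scaling
$\propto 1/N$. Collisions in two-component condensates supply the first
\cite{gross,riedel}.

Liu, Xu, Jin, and You showed that periodic $\pm\pi/2$ pulses turn OAT into an
effective TAT \cite{liu}. They require $N_c\gg\ln(4N)$ cycles, and find close
agreement with TAT at $N_c=1000$ for $N=1250$. Higher-order product formulas
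reduce this to $50$ cycles \cite{zhang}, and a modulated continuous drive can
replace the pulses \cite{huang}. Since pulse errors accumulate, much shorter
sequences have also been sought. Numerical optimization gave the exponents
$0.92$ and $0.98$ for two and three twists \cite{shen}, and later suggested that
two twists already give Heisenberg scaling \cite{carrasco}. Recently, Thurtell
and Miyake obtained the exponent $1-3^{-K}$ for $K$ twists from an approximate
calculation with Gaussian states, supported by numerics \cite{tm}. These results
leave open how many pulses the Heisenberg limit takes, and whether
$1-3^{-K}$ can be exceeded.

In this Letter we prove that a doubly logarithmic number of pulses attains the
Heisenberg limit, including its optimal prefactor. We also prove that the
exponent $1-3^{-K}$ is attained, and that it is optimal among sequences which
keep a nonzero contrast.

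We use the model of Ref.~\cite{liu}, with the drive phased along $x$,
\begin{equation}
H=\chi J_z^2+\Omega(t)J_x ,\qquad \chi>0 .
\end{equation}
The spin is $j=N/2$, and the initial state $\psi_0$ is the coherent state along
$+x$. As in Ref.~\cite{liu}, twisting is neglected during the pulses. After $K$
twists and $K$ pulses the state is
\begin{equation}
\psi_K=e^{-i\theta_KJ_x}e^{-i\tau_KJ_z^2}\cdots
e^{-i\theta_1J_x}e^{-i\tau_1J_z^2}\psi_0 ,
\label{seq}
\end{equation}
with $\tau_k\ge0$. The parity $e^{i\pi J_x}$ is conserved, so
$\langle J_y\rangle=\langle J_z\rangle=0$. We call $\langle J_x\rangle/j$ the
contrast. The squeezing parameter is $\xi^2=NV_-/\langle J_x\rangle^2$
\cite{wineland}, where $V_-$ is the smallest variance in the $y$-$z$ plane.
Our results are the following.

(A) There is an absolute constant $C_0$ such that, for all large $N$, the
sequence given by Eqs.~(\ref{widths}) and (\ref{pulses}) has final contrast at
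least $1/2$ and
\begin{equation}
K\le\log_3\ln N+C_0,\qquad \xi^2\le C_0/N .
\end{equation}

(B) For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all
large even $N$, some sequence has
\begin{equation}
K\le\log_3\ln N+C_\epsilon,\qquad \xi^2\le(2+\epsilon)/N .
\end{equation}
The same number of pulses can prepare the twin-Fock state $|j,0\rangle$ with
fidelity at least $1-\epsilon$.

(C) Fix $K$ and $0<c<1$, and consider all sequences (\ref{seq}) whose contrast
is at least $c$ at all times. For large $N$, the smallest $\xi^2$ among them obeys
\begin{equation}
C_1N^{-1+3^{-K}}\le\xi^2\le C_2N^{-1+3^{-K}},
\label{law}
\end{equation}
where $C_1,C_2>0$ depend only on $K$ and $c$.

The idea is to use each step as a lens. A state with $\Delta J_z=\sigma$ has
angular width $\sim1/\sigma$. A twist stretches it along the equator to a width
$\sim1/\sigma'$, and a pulse turns its narrow axis back to $z$. The curvature of
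the Bloch sphere produces an aberration of size $\sigma/\sigma'^3$, which
permits $\sigma'\sim\sigma^{1/3}$ \cite{tm}. We stay above this value by a
logarithm, so that the aberrations of all steps have a small sum. With
$L=j+1/2$, define
\begin{equation}
\sigma_0=\sqrt{L/2},\qquad \sigma_k=\sigma_{k-1}^{1/3}\ln\sigma_{k-1},
\label{widths}
\end{equation}
and stop at the first $K$ with $\sigma_K\le\sigma_*$, a large constant fixed
below. Writing $r_k=\sigma_k^2/\sigma_0^2$, we take $|\theta_k|<\pi/2$ and
\begin{equation}
\begin{split}
2L\tau_k=s_k&=\Big[\Big(1-\frac{r_k}{r_{k-1}}\Big)
\Big(\frac1{r_{k-1}r_k}-1\Big)\Big]^{1/2},\\
\tan\theta_k&=-(1-r_k/r_{k-1})/s_k .
\end{split}
\label{pulses}
\end{equation}

For large $\sigma_*$ we have $\sigma_k^2\le\sigma_{k-1}$, and hence
\begin{equation}
\ln\sigma_{k-1}\ge2^{K-k}\ln\sigma_*,\qquad \sigma_K\ge\sigma_*^{1/3}.
\label{geom}
\end{equation}
The numbers $x_k=\ln\sigma_k$ satisfy
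$3x_k/x_{k-1}=1+3\ln x_{k-1}/x_{k-1}$. By Eq.~(\ref{geom}) the product of these
factors is bounded, so $1\le x_{K-1}=O(3^{-K}\ln N)$. This is the pulse count
in (A). Since $r_k\le r_{k-1}/2\le1/2$, Eq.~(\ref{pulses}) also gives
\begin{equation}
\tau_k\le\frac1{4\sigma_{k-1}\sigma_k},\qquad
|\theta_k|\le\frac{4\sigma_{k-1}\sigma_k}{L}.
\label{sizes}
\end{equation}

First we prove the rest of (A), by comparing the actual dynamics with a
Gaussian one. A small error in norm would not suffice, because a small weight
left at large $|J_z|$ could dominate the variance. In this part, $C$ denotes
constants independent of $N$, $k$, and $\sigma_*$.

We write states as sequences in $m=J_z\in j+\mathbb Z$, and allow them to extend
to $|m|>j$, where $J_x$ is set to zero. With $\phi=i\partial_m$, so that
$e^{\pm i\phi/2}$ are shifts,
\begin{equation}
J_x=\frac12\sum_\pm e^{\pm i\phi/2}D(m)e^{\pm i\phi/2}.
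\end{equation}
Here $D=\sqrt{L^2-m^2}$ for $|m|\le L$, and $D=0$ otherwise. Let $H_1$ be the
same expression with $D$ replaced by $L-m^2/(2L)$. This changes $D$ by at most
$m^4/(2L^3)$ for every real $m$. The quadratic part of $H_1$ is
$H_0=L-(y^2+m^2)/(2L)$, with $y=L\phi$. Both act on functions $f$ of a real
variable $m$. The map $S$ that samples $f$ on $j+\mathbb Z$ commutes with $H_1$
and with the twists. It obeys $\|Sf\|\le\|f\|+\|\phi f\|$, as one sees by
bounding $|f(m)|^2$ by $\int(|f|^2+2|ff'|)$ over a unit interval.

Let $f_{\rm G}$ start as the real Gaussian with $\Delta m=\Delta y=\sigma_0$, and
let it evolve with $H_0$ in place of $J_x$. A twist maps $y\to y+s_km$, and a
pulse maps $m\to m\cos\theta_k+y\sin\theta_k$. Suppose that before twist $k$ the
widths are $\Delta m=\sigma_{k-1}$ and $\Delta y=L/(2\sigma_{k-1})$, with no
correlation. The twist preserves the determinant of the covariance matrix and
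adds $s_k^2\sigma_{k-1}^2$ to its trace. The first line of Eq.~(\ref{pulses})
makes the new principal widths $\sigma_k$ and $L/(2\sigma_k)$. The second line
turns the narrow axis onto $m$. Throughout pulse $k$, therefore,
\begin{equation}
\Delta m\le\sigma_{k-1},\qquad \Delta\phi\le1/(2\sigma_k).
\label{during}
\end{equation}

Let $\hat n=\hat a^\dagger\hat a$ be the number operator whose vacuum is
$f_{\rm G}$, carried along by the Gaussian dynamics. Both $m/\Delta m$ and
$\phi/\Delta\phi$ have the form $e^{i\beta}\hat a+e^{-i\beta}\hat a^\dagger$.
During pulse $k$, let $\Pi$ project onto
$\hat n\le R=\lceil6\ln\sigma_{k-1}\rceil$. Any product $O_d$ of $d$ such
quadratures satisfies
\begin{equation*}
\|e^{\hat n}O_d\Pi e^{-\hat n}\|\le(2e)^d(R+d)^{d/2}.
\end{equation*}
The difference $W=H_1-H_0$ is a sum of terms $\pm L\phi^d/d!$ with $d\ge4$, and
of products of $m^2/(2L)$ with $d\ge2$ factors $\phi$, of total weight $1/d!$.
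As $\sqrt R\,\Delta\phi\le1$ for large $\sigma_*$, both series are bounded by a
constant times their first terms:
\begin{equation*}
\|e^{\hat n}W\Pi e^{-\hat n}\|\le
CR^2\Big(\frac L{\sigma_k^4}+\frac{\sigma_{k-1}^2}{L\sigma_k^2}\Big).
\end{equation*}
The first term is the larger, because $\sigma_{k-1}\sigma_k\le L/2$. With
Eq.~(\ref{sizes}) we get
\begin{equation}
|\theta_k|\,\|e^{\hat n}W\Pi e^{-\hat n}\|
\le CR^2\frac{\sigma_{k-1}}{\sigma_k^3}\le\frac C{\ln\sigma_{k-1}} .
\label{aberr}
\end{equation}

We now define an approximate solution $f$, equal to $f_{\rm G}$ initially. It
evolves exactly during the twists. At the start of each pulse it is replaced by
$\Pi f$, and it then evolves under $H_0+\Pi W\Pi$. In the frame moving with
$f_{\rm G}$, only $\Pi W\Pi$ acts. The projections fix $f_{\rm G}$ and commute
with $\hat n$. Gr\"onwall's inequality and Eqs.~(\ref{geom}) and (\ref{aberr})
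therefore give, at all times,
\begin{equation}
\|e^{\hat n}(f-f_{\rm G})\|\le C/\ln\sigma_*,\qquad \|e^{\hat n}f\|\le C .
\label{core}
\end{equation}

The error of $Sf$ is measured in the norm $\|v\|_*=\|\omega^{5/4}v\|$, with
$\omega=1+|m|$. Twists preserve this norm. Since $J_x$ changes $m$ by one and has
matrix elements at most $L/2$, a unit vector obeys
\begin{equation*}
|\partial_\theta\langle\omega^{5/2}\rangle|\le CL\langle\omega^{3/2}\rangle
\le CL\langle\omega^{5/2}\rangle^{3/5}
\end{equation*}
during a pulse. Thus $\langle\omega^{5/2}\rangle^{2/5}$ grows by at most
$CL|\theta|$. Put $\sigma=\sigma_{k-1}$. By Eq.~(\ref{sizes}), the pulses from
the $k$th onward have $\sum L|\theta|\le8\sigma^{3/2}$. If $U$ is the exact
evolution from any instant of step $k$ to the end, it follows that
\begin{equation}
\|Uv\|_*\le C\sigma^{15/8}\,\|(1+m^2/\sigma^2)v\| .
\label{prop}
\end{equation}
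We call the last norm the size of $v$. Equation~(\ref{during}) and the bound on
$S$ give $\|(m/\sigma)^dSf_1\|\le C\|e^{\hat n/2}f_1\|$ for any function $f_1$ and
$d\le6$.

The vector $Sf$ departs from the exact dynamics in three ways. First, we
discarded $(1-\Pi)f$ at the start of the pulse and the source $(1-\Pi)Wf$ during
it. By Eqs.~(\ref{aberr}) and (\ref{core}), their total size is at most
$Ce^{-R/2}\le C\sigma^{-3}$. Second, the source $(J_x-H_1)Sf$ has total size at
most $C|\theta_k|\sigma^4/L^3\le C\sigma^{-5/2}$, since $L\ge2\sigma^2$. Third,
Stirling's formula gives $\psi_0(m)=f_{\rm G}(m)[1+O(N^{-1}+m^4N^{-3})]$ for
$|m|\le N^{3/5}$, and beyond this range both are smaller than any power of $N$.
The initial error thus has size $O(\sigma_0^{-2})$. By Eq.~(\ref{prop}) each
step contributes at most $C\sigma^{-1/8}$ to the final error. Summing with
Eq.~(\ref{geom}), we find
\begin{equation}
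\|\psi_K-Sf\|_*\le C\sigma_*^{-1/8}.
\end{equation}

At the end $\Delta m=\sigma_K\le\sigma_*$, so Eq.~(\ref{core}) gives
\begin{equation}
\langle\psi_K|(1+|J_z|)^{5/2}|\psi_K\rangle\le C\sigma_*^{5/2},
\label{moment}
\end{equation}
and also $\|\psi_K-Sf_{\rm G}\|\le C/\ln\sigma_*$. Up to a phase, the final
$f_{\rm G}$ is a real Gaussian of width $\sigma_K\in[\sigma_*^{1/3},\sigma_*]$.
For $N\to\infty$ its contrast approaches
$\sum_m|f_{\rm G}(m)f_{\rm G}(m+1)|$, which is close to one for large
$\sigma_*$. We fix $\sigma_*$ so that $\psi_K$ has contrast at least $1/2$ for
all large $N$. Then $V_-$ is bounded by Eq.~(\ref{moment}), and (A) follows.

Next we consider the prefactor, for even $N$. For a state with amplitudes $v_m$,
the Cauchy-Schwarz inequality gives
\begin{equation*}
\sum_m|v_mv_{m+1}|\le\Big(2\sum_{m\ne0}|v_m|^2\Big)^{1/2}
\le(2\langle J_z^2\rangle)^{1/2}.
\end{equation*}
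Hence $\langle J_x\rangle^2\le2j(j+1)\langle J_z^2\rangle$, and no state of spin
$j$ has $\xi^2$ below the known limit $2/(N+2)$ \cite{agarwal}.

To approach this limit, let $\mathcal H$ be the space of even sequences on
$\mathbb Z$ with norm $\|\omega v\|$. By Eq.~(\ref{moment}), the states produced
in (A) lie in a compact subset of $\mathcal H$ that does not depend on $N$. On
$\mathcal H$ the operators $J_x/L$ are uniformly bounded and converge strongly to
$\cos\phi$. A pulse of area $\kappa/L$ therefore converges to the kick
$e^{-i\kappa\cos\phi}$, uniformly on compact sets. Twists are isometries of
$\mathcal H$ with period $2\pi$, so their inverses are twists as well.

Let $|l)$, $l\ge0$, be the normalized even state with $|m|=l$, and let
$T(\tau)=e^{i\tau m^2}\cos\phi\,e^{-i\tau m^2}$. This operator couples only
$|l)$ and $|l+1)$, at the frequency $2l+1$. These frequencies are distinct, so
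\begin{equation*}
\int_0^{2\pi}\!\cos[(2l+1)\tau-\beta]\,T(\tau)\,d\tau
\propto e^{i\beta}|l+1)(l|+{\rm H.c.}
\end{equation*}
The family $T(\tau)$ is bounded and strongly continuous on $\mathcal H$. By
Riemann sums and the Lie product formula, the two-level rotations generated by
this integral are strong limits of finite sequences of kicks and twists. Such
rotations generate all special unitaries on the first $l+1$ levels and leave the
higher levels untouched. Taking $l$ large, we can thus bring any normalized
state arbitrarily close, in $\mathcal H$, to any normalized target. Each finite
sequence is a bounded operator, so it also works in a neighborhood of its
starting state. Finitely many neighborhoods cover the compact set. The number of
extra pulses is therefore bounded independently of $N$.

The target $|0)$ is the twin-Fock state. The target
$\sqrt{1-\delta^2}\,|0)+\delta|1)$ has $\langle m^2\rangle=\delta^2$ and
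$\langle\cos\phi\rangle^2=2\delta^2(1-\delta^2)$. For it,
$N^2\langle J_z^2\rangle/\langle J_x\rangle^2\to2/(1-\delta^2)$. Both expectation
values are continuous on $\mathcal H$, so a small $\delta$ proves (B).

We now turn to (C), starting with the lower bound. The reason behind it is that
the aberrations of all twists have the same sign, so a later twist cannot repair
an earlier one. If the bound failed, there would be admissible sequences with
$V_-/N^{3^{-K}}\to0$. The uncertainty relation gives $V_-\ge c^2/4$, so
$N\to\infty$ along them. We pass to subsequences freely, so that every parameter
below has a finite or infinite limit. The signs $\lesssim$ and $\asymp$ allow
constants independent of $N$.

Let $(X,Y,Z)=\vec J/j$. For the state $\psi$ before a twist, write
\begin{equation}
Z=zQ,\quad Y=\lambda Z+pP,\quad X=1-a^2G .
\end{equation}
The numbers $\lambda$ and $z,p,a>0$ are fixed by
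$\langle P^2\rangle=\langle Q^2\rangle=1$, $\langle PQ+QP\rangle=0$, and
$a^2=\langle Y^2+Z^2\rangle=(1+\lambda^2)z^2+p^2$. With $h=1/(jpz)$,
\begin{equation}
\begin{gathered}
{}[P,Q]=ihX,\qquad [G,Q]=ihpY/a^2,\\
[G,P]=-ihz(Z+\lambda Y)/a^2 .
\end{gathered}
\label{comm}
\end{equation}
Each commutator is $h$ times a bounded linear combination of $1,G,P,Q$. The
uncertainty relation gives $h\le2/c$. The covariance matrix of $Y$ and $Z$ has
determinant $p^2z^2$ and trace $a^2$, so
\begin{equation}
M^2\le V_-\le2M^2,\qquad M=1/(ha).
\end{equation}
A pulse leaves $a$, $h$, and $G$ unchanged, and rotates the pair $(P,Q)$ by an
SO(2) matrix. Only the twists need to be analyzed.

We call an $N$-dependent vector \textit{regular} if every fixed product of
$G,P,Q$ maps it to a vector of bounded norm. We call an operator \textit{tame}
if it is a finite sum of products of $G,P,Q$ and of exponentials $e^{iA}$, where
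$A$ is a real linear combination of $G,P,Q$. All coefficients must be bounded,
and averaging over them is allowed. Its \textit{symbol} is obtained by treating
$G,P,Q$ as numbers and replacing the coefficients by their limits. By
Eq.~(\ref{comm}), conjugation by $e^{iA}$ acts on $1,G,P,Q$ as a bounded matrix.
Tame operators therefore preserve regularity.

Suppose $\psi$ is regular and $h\to0$. Duhamel's formula gives
$e^{iA}e^{iA'}=e^{i(A+A')}+O(h)$ on regular vectors. The limit of
$\langle e^{iA}\rangle$ is then continuous and positive definite. By Bochner's
theorem it defines a joint distribution $\mu$ of $G,P,Q$, with finite moments.
Approximating $A$ by $(e^{i\delta A}-1)/(i\delta)$ shows that the mean of every
tame operator converges to the $\mu$ average of its symbol.

The same holds for the whole distribution of a Hermitian tame operator $F$, by a
standard resolvent argument \cite{reed}. For nonreal $\varsigma$, choose a
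trigonometric polynomial $T$ with $\int|(F-\varsigma)T-1|^2d\mu<\delta^2$. This
is possible because such polynomials are dense in $L^2$ of the finite measure
$|F-\varsigma|^2\mu$. Then $\|(F-\varsigma)T\psi-\psi\|\le\delta+o(1)$, which
implies $\langle(F-\varsigma)^{-1}\rangle\to\int(F-\varsigma)^{-1}d\mu$. If $F$
equals a tame function of $Q$ alone, up to $o(1)$ on regular vectors, the
argument applies to the limit distribution of $Q$ and does not need $h\to0$.

We prove by induction that after $k$ steps the state is regular,
$M^2\gtrsim N^{3^{-k}}$, and one of the following holds.

(i) $h$ is bounded away from zero.

(ii) $h\to0$, and $\mu$ is the image of a probability measure on $\mathbb R$
without atoms under a real-analytic curve $u\mapsto(G,P,Q)$. The curve passes
through the origin at $u=0$, and near $u=0$
\begin{equation}
\begin{gathered}
(P,Q)=(A_1,A_2)\,t+(B_1,B_2)\,t^3+O(t^4),\\
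\Lambda\equiv A_1B_2-A_2B_1>0,
\end{gathered}
\label{bent}
\end{equation}
for some nonconstant analytic $t(u)$ with $t(0)=0$.

In case (i) the state is within a constant factor of minimum uncertainty. In
case (ii) it has become a thin S-shaped filament. Both cases are preserved by
pulses. The initial state is regular and has $h=2$ and $M^2=j/4$.

In either case the limit distribution of $Q$ has no atoms. In case (ii) this
holds because $Q(u)$ is analytic and nonconstant. In case (i) we have
$a=1/(hM)\to0$. The operator $e^{i\vartheta Q}$ is a rotation about $z$ by the
small angle $\vartheta hp$, so
$e^{-i\vartheta Q}Pe^{i\vartheta Q}=P-\vartheta h+o(1)$ on $\psi$. Hence
$|\vartheta|h\,|\langle e^{i\vartheta Q}\rangle|\le2+o(1)$. The limiting
characteristic function decays, which excludes atoms.

A twist of duration $\tau$ acts exactly as
\begin{equation}
X'+iY'=e^{igQ/2}(X+iY)e^{igQ/2},\quad Z'=Z,
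\label{twist}
\end{equation}
with $g=2jz\tau$. The angle $g$ must stay bounded. Otherwise the twist would pass
through every fixed angle $\vartheta>0$, and the limiting contrast
${\rm Re}\int(X+iY)e^{i\vartheta Q}d\mu$ would be at least $c$ for all of them.
[In case (i), $X+iY$ is replaced by $1$.] But its long-run average over
$\vartheta$ is zero, since $Q$ has no atom at zero.

Put $b=a+g$, and insert $X+iY=1+iY-a^2G$ in Eq.~(\ref{twist}). The three
resulting contributions to $Y'$ are odd, even, and odd in $g$. Taylor's formula
with integral remainder gives
\begin{equation}
Y'=Y+gQ+gb^2E,\qquad 1-X'=b^2\tilde G,
\label{taylor}
\end{equation}
where $E$ and $\tilde G$ are tame functions of $Q$, $\eta=Y/b$, and
$\nu=(1-X)/b^2$. With $\gamma=g/b$ and $x=gQ$, the symbol of $E$ is
\begin{equation}
E=-\gamma\eta Q^2\frac{1-\cos x}{x^2}-\nu Q\frac{\sin x}x
-\gamma^2Q^3\frac{x-\sin x}{x^3}.
\label{E}
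\end{equation}
Define the aberration strength $w=gb^2/p$, and
\begin{equation}
\tilde P=\frac{Y'-\lambda Z-gQ}{p(1+w)}=\frac{P+wE}{1+w}.
\end{equation}
The main step is to show that $\tilde P\psi$ stays a nonzero distance away from
the real multiples of $Q\psi$, that is,
\begin{equation}
p'\asymp p(1+w),\qquad h'\asymp h/(1+w).
\label{key}
\end{equation}
The upper bound on $p'$ is immediate. In case (i) with bounded $w$, the lower
bound is the uncertainty relation $h'\le2/c$, and we remain in case (i).

In the other cases we use $X^2+Y^2+Z^2=1+1/j$. With $\zeta=Z/b$, it reads
\begin{equation}
2\nu-b^2\nu^2=\eta^2+\zeta^2-hpz/b^2 .
\label{casimir}
\end{equation}
The last term tends to zero, either because $h\to0$, or because $w\to\infty$
and so $p/b=gb/w\to0$. In case (ii), the limit of Eq.~(\ref{casimir}) holds for
almost every $u$, and hence for all $u$ by analyticity. In case (i) with
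$w\to\infty$, the term $b^2\nu^2=a^4G^2/b^2$ also tends to zero. Then $\eta$,
$\nu$, $\tilde P$, and $\tilde G$ are tame functions of $Q$ up to $o(1)$, and we
take $u=Q$. In both situations, near $u=0$ the symbol $\nu$ is an analytic
function of $\eta^2+\zeta^2$ with leading term $(\eta^2+\zeta^2)/2$.
Equation~(\ref{E}) becomes $E=-Q\,\mathcal F(P,Q)$ plus terms of fifth order,
where
\begin{equation}
2\mathcal F=(\eta+\gamma Q/2)^2+\zeta^2+\gamma^2Q^2/12\ge0
\label{positive}
\end{equation}
is a quadratic form in $P$ and $Q$.

If $w$ has a finite limit, we are in case (ii). The curve $(\tilde P,Q)$ then has
the form (\ref{bent}) with
\begin{equation}
\tilde\Lambda=\frac{\Lambda+wA_2^2\,\mathcal F(A_1,A_2)}{1+w}>0 .
\end{equation}
If $w\to\infty$, the symbol of $\tilde P$ is $E$, and $\eta$ and $\zeta$ are
multiples of $Q$. Near $u=0$ we get $E=-\mathcal F(0,1)Q^3+O(Q^5)$. Here
$\mathcal F(0,1)>0$, because $\gamma=0$ implies
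$\langle\eta^2+\zeta^2\rangle\to1$. So Eq.~(\ref{bent}) holds again, with $t=Q$
and $\tilde\Lambda=\mathcal F(0,1)$. In both cases no nontrivial combination of
$\tilde P(u)$ and $Q(u)$ vanishes identically. By analyticity its zeros have
measure zero, so the limiting covariance matrix of $\tilde P$ and $Q$ is
nonsingular. This proves Eq.~(\ref{key}).

It remains to recover the induction hypotheses. By Eq.~(\ref{key}), $(P',Q)$ is
obtained from $(\tilde P,Q)$ by a bounded matrix whose determinant has a positive
limit. Thus $P'$ is tame and the sign of $\tilde\Lambda$ is kept. From
Eqs.~(\ref{taylor}) and (\ref{key}) we have $a'\lesssim b$, $|a'-a|\lesssim g$,
and $a'\ge p'\gtrsim gb^2$. The last two bounds give $a'\gtrsim b^3$. Writing
$n'=1-X'=b^2\tilde G$, the total spin identity implies
\begin{equation*}
G'=\Big(1+\frac{n'}2\Big)\frac{Y'^2+Z'^2-1/j}{2a'^2}
+\frac{b^6}{4a'^2}\,\tilde G^3 .
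\end{equation*}
Since $1/(ja'^2)\le h'/2$, the operator $G'$ is tame too, and the new state is
regular. When $h'\to0$, the symbols of $G',P',Q$ are analytic in $u$ and vanish
at $u=0$. The resolvent argument, applied to their linear combinations, shows
that they describe the new joint distribution. So (ii) holds.

Finally, $M'=1/(h'a')\gtrsim(1+w)/(hb)$. If $g\le a$, this gives $M'\gtrsim M$.
If $g>a$, then $1+w\ge w^{1/3}\gtrsim b/a^{1/3}$, because $p\le a$. Hence
$M'\gtrsim M^{1/3}h^{-2/3}$. In either case
\begin{equation}
M'\gtrsim M^{1/3}.
\end{equation}
The induction is complete. It gives $V_-\gtrsim N^{3^{-K}}$, contrary to our
assumption. As $\xi^2\ge4V_-/N$, the lower bound in Eq.~(\ref{law}) follows.

For the upper bound, let each pulse turn the narrow axis to $z$, so that
$\lambda=0$ and $p\asymp a$, and choose $g=a^{1/3}$. Then $w\asymp1$, and the
state stays in case (i). By Eq.~(\ref{taylor}), the contrast is $1-O(b^2)\to1$
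throughout, and $a'\asymp a^{1/3}$. Starting from $a\asymp N^{-1/2}$, we reach
$V_-\asymp a^{-2}\asymp N^{3^{-K}}$ after $K$ steps. This proves (C).

Several of the ideas used here have earlier sources. The cube-root recursion for
repeated twists is due to Thurtell and Miyake \cite{tm}, and the same sequence of
exponents appears in the adaptive clock of Pezz\`e and Smerzi \cite{pezze}.
Repeated focusing is familiar from the kicked rotor \cite{averbukh}, and cascaded
lenses have been proposed for large Fock states \cite{li}. The resonant control
in (B) follows the methods developed for the planar rotor \cite{boscain}. The
sign in Eq.~(\ref{positive}) is a spin analogue of Scherzer's theorem on round
electron lenses \cite{scherzer}. What we add is an error bound uniform in $K$,
which removes the remaining power of $N$ and leads to the optimal prefactor, and
a lower bound that assumes nothing about the shape of the intermediate states.

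The sequences optimized in Ref.~\cite{shen} are exactly those of
Eq.~(\ref{seq}). Their fitted exponents $0.92$ and $0.98$ exceed $8/9$ and
$26/27$. By (C) they cannot persist as $N\to\infty$, unless the contrast collapses
along the way. The same applies to the two-twist Heisenberg scaling of
Ref.~\cite{carrasco} when the twisting has a single sign. Result (B) may be
compared with the preparation of Dicke states by a logarithmic number of
measurement and feedback rounds \cite{yu}; here no measurement or ancilla is used.

Our results have limits. The saving in pulses is paid for in time. By
Eq.~(\ref{sizes}), the total $\chi t$ in (A) is bounded, but it does not fall as
$\ln N/N$, as it does in Ref.~\cite{liu}. We assume a known $N$, ideal pulses, and
no decoherence. The constants are large and have not been optimized, so we make no
quantitative claim for $N\sim10^3$. Result (C) shows that the number of pulses
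must grow with $N$ in its class, but not that it must grow as fast as
$\log_3\ln N$. It does not cover reversed twisting, pulses about other axes, or
sequences that lose and then regain their contrast.

In conclusion, OAT reaches Heisenberg-limited squeezing with $\log_3\ln N+O(1)$
Rabi pulses, exponentially fewer than the estimate for simulating TAT. For even
$N$ the prefactor can be brought arbitrarily close to its absolute minimum at a
bounded extra cost. With a fixed number of pulses about the mean spin and a
nonvanishing contrast, the best possible variance is of order $N^{3^{-K}}$, so
that each additional twist takes one more cube root.

\end{document}
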